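\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\rd}{\,\mathrm d}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp spectral inclusion for random potentials]{Sharp spectral inclusion for random Schr\"odinger operators on closed manifolds}
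\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far an Anderson-type potential at scale $\lambda^{-1}$ can move the eigenvalues of the Laplacian on a closed $d$-manifold, given the $\ell^{2q}$ norm of its coefficients. For $d/2<q<\infty$ we prove a high-probability spectral inclusion with no logarithmic loss. The radii are the sum of a linear and a quadratic term, and both terms are attained on the sphere. The linear term is the radius of Cuenin, Merz and Stefanescu without its factor $(\log\lambda)^{11/2}$. The quadratic term is absent from their statement, which we show to fail at low energies when $d\ge3$. We also obtain a Euclidean eigenvalue bound at the endpoint $\ell^{d+1}$. The proof rests on a renormalised Born series.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Random Schr\"odinger operators}
Let $(M,g)$ be a closed Riemannian manifold of dimension $d\ge2$, let $\lambda\ge2$, and let
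\[
H_{\omega,\lambda}=-\Delta_g+V_{\omega,\lambda},\qquad V_{\omega,\lambda}=\sum_j\omega_jv_j\psi_j .
\]
The sum is finite, $v_j\in\C$, and the $\omega_j$ are independent symmetric Bernoulli or independent standard Gaussian variables. We assume that $|\psi_j|\le\one_{E_j}$, where $\operatorname{diam}E_j\le C_0/\lambda$ and $\sum_j\one_{E_j}\le C_0$. Denote the eigenvalues of $-\Delta_g$ by $\lambda_k^2$, and put
\[
d(z)=\dist(z,\spec(-\Delta_g)),\qquad \mu_z=1+|z|^{1/2},\qquad q_c=\tfrac{d+1}2,
\]
\[
\sigma(q)=\max\Big\{\frac d{2q}-\frac12,\ \frac{d-1}{4q}\Big\},\qquad
L(x)=\begin{cases}\log(2+x),&d=2,\\ x^{d-2},&d\ge3.\end{cases}
\]
Two radii govern the spectrum at frequency $\mu\ge1$:
\[
\rho_1(\mu)=\mu^{\frac{d-1}2+\sigma(q)}\lambda^{-\frac{d(q+1)}{2q}}\|v\|_{\ell^{2q}},\qquad
\rho_2(\mu)=\mu^{-1}L(\lambda/\mu)\,\rho_1(\mu)^2 .
\]
We write $\varrho_K=K\rho_1+K^2\rho_2$.

\begin{theorem}\label{thm:main}
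Let $d/2<q<\infty$. There is a constant $C=C(M,g,q,C_0)$ such that for all $\lambda\ge2$ and $K\ge1$, with probability at least $1-\exp(-K^2)$,
\begin{equation}\label{eq:main}
\min\{d(z),\mu_z\}\le C\varrho_K(\mu_z)\quad\text{for all }z\in\spec(H_{\omega,\lambda})\text{ with }|z|\le\lambda^2 .
\end{equation}
In particular, after enlarging $C$, these eigenvalues lie in
\[
\bigcup_{\lambda_k\le\lambda+1}D\big(\lambda_k^2,C\varrho_K(1+\lambda_k)\big)\cup\{z:\mu_z\le C\varrho_K(\mu_z)\}.
\]
For $q=d/2$ and $q=\infty$ the same holds with $\varrho_{K(\log\lambda)^{3/2}}$ in place of $\varrho_K$.
\end{theorem}

Neither radius can be reduced by more than a constant factor.

\begin{theorem}\label{thm:lower}
Let $M=S^d$ and $d/2\le q\le\infty$. There is $c>0$ with the following property. Let $E\in\spec(-\Delta_g)$ and suppose that $\mu=1+\sqrt E\le c\lambda$. Then there are smooth $\psi_j\ge0$, supported in disjoint balls of radius $1/\lambda$, such that whenever the $v_j$ have a common positive value and
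\begin{equation}\label{eq:range}
\rho_1(\mu)+\rho_2(\mu)\le c\mu/\log(1+\mu),
\end{equation}
the operator $H_{\omega,\lambda}$ has, with probability at least $c$, an eigenvalue $z\in[E-\mu/20,E]$ with $d(z)\ge c(\rho_1(\mu)+\rho_2(\mu))$.
\end{theorem}

These results are compared with those of Cuenin, Merz and Stefanescu \cite{CMS} in Section~\ref{s:comparison}. Throughout, the constants in $\lesssim$ and $\approx$ depend only on $M,g,q,C_0$.

\subsection{Renormalised multiplier-type operators}
Following Schlag--Shubin--Wolff \cite{SSW} and Bourgain \cite{Bo02,Bo03}, the papers \cite{CM,CMS} bound the norm of the potential placed between two square roots of the resolvent. That norm loses a logarithm even for a single bump, because it ignores the cancellation between frequencies above and below $|z|^{1/2}$. We estimate a spectral radius instead.

The short-time part of the resolvent is split into pieces $R_n$ that propagate over $2^n$ wavelengths. Our main observation is that a product $R_aVR_b$ in the Born series gains a power of $2^{-a-b}$ once the self-energy $\E(VRV)$ has been subtracted. This gain pays for the sum over scales and for the union bound over $z$. The self-energy is deterministic and can be resummed without loss.

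Several ingredients come from earlier work. Black, Drogin and Hern\'andez \cite{BDH} showed that the noncommutative Khintchine inequality can replace Bourgain's entropy bounds. We apply it in Schatten classes, using the cluster bounds of Frank and Sabin \cite{FS}. Subtracting the self-energy was proposed for decaying potentials in \cite{Bo03}; see the discussion in \cite[Section~1]{CM}. The resulting products resemble the non-backtracking powers of random matrix theory. The splitting of the resolvent is that of Bourgain, Shao, Sogge and Yao \cite{BSSY}. We also borrow the geometric mean from the proof of the Cotlar--Stein lemma, and the $2\times2$ doubling known as Hermitisation.

\subsection{A Euclidean application}
Since no logarithm is lost, Theorem~\ref{thm:main} survives the infinite volume limit.

\begin{corollary}\label{cor:euclid}
Let $d/2<q\le q_c$, $v\in\ell^{2q}(\Z^d)$ and $K\ge1$. With probability at least $1-\exp(-K^2)$, every eigenvalue $z\notin[0,\infty)$ of $-\Delta+\sum_j\omega_jv_j\one_{j+[0,1)^d}$ on $L^2(\R^d)$ with $|z|<1$ satisfies
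\[
|z|^{1-\frac d4-\frac d{4q}}L(|z|^{-1/2})^{-1/2}\le C_{d,q}K\|v\|_{\ell^{2q}} .
\]
\end{corollary}

The endpoint $2q=d+1$ is included. There, the bounds of Cuenin and Merz \cite[Theorems~1 and~2]{CM} need either compact support, with a logarithmic loss in its diameter, or an additional weight $\langle x\rangle^\delta$. Their theorems also cover large $|z|$ and more general potentials, which we do not consider.

\subsection{Comparison of Theorem~\ref{thm:main} with earlier results}\label{s:comparison}
Sharp deterministic inclusions are due to Cuenin \cite{Cu} and were extended to more general operators by Stefanescu \cite{St}. The only random counterpart known to us is \cite[Theorem~1.1]{CMS}. It concerns eigenvalues with $d(z)\ge\lambda^{-N}$. Its discs have radii $C_NKr_k$, where
\[
r_k=(\log\lambda)^{11/2}\rho_1(1+\lambda_k),
\]
and its exceptional set is given by $|z|^{1/2}\lesssim C_NK(\log\lambda)^{11/2}\rho_1(\mu_z)$. The authors ask whether this is sharp up to the logarithm.

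By distinguishing whether or not $KL^{1/2}\rho_1\le\mu_z$, we see that \eqref{eq:main} implies
\begin{equation}\label{eq:linear}
\min\{d(z),\mu_z\}\lesssim KL(\lambda/\mu_z)^{1/2}\rho_1(\mu_z).
\end{equation}
For $d/2<q<\infty$ the answer is therefore as follows.

\smallskip\noindent\textbf{(i)} When $K\rho_1L\lesssim\mu$, the factor $(\log\lambda)^{11/2}$ can be deleted, and the remaining radius $\rho_1$ is optimal. The restriction $d(z)\ge\lambda^{-N}$ is never needed.

\smallskip\noindent\textbf{(ii)} If $d=2$, then \eqref{eq:linear} lowers the exponent $11/2$ to $1/2$ for all couplings. No smaller exponent works in a bound linear in $v$, by Theorem~\ref{thm:lower} with $E=0$ and $\rho_2(1)$ a small constant.

\smallskip\noindent\textbf{(iii)} If $d\ge3$, then \cite[Theorem~1.1]{CMS} is false as stated, also at the two endpoint values of $q$. Indeed, take again $E=0$ and $\rho_2(1)$ a small constant, so that $\rho_1(1)\approx\lambda^{-(d-2)/2}$. By Theorem~\ref{thm:lower} there is, with probability at least $c$, an eigenvalue in a fixed interval $[-1/20,-c']$ with $c'>0$. On the other hand $\sigma(q)\le1/2$ gives
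\[
r_k\lesssim\lambda^{-1/2}(\log\lambda)^{11/2}(1+\lambda_k)^2\qquad(\lambda_k\le\lambda).
\]
Fix $K$ with $\exp(-K^2)<c$. For large $\lambda$, both the discs and the exceptional set of \cite{CMS} miss the interval. The step that fails is the case $p'=\infty$ of \cite[Corollary~4.5]{CMS}. At $z=-1$, the half-resolvent truncated at frequency $\lambda$ has $L^2\to L^\infty$ norm of order $L(\lambda)^{1/2}$, not of order one.

\subsection{Further remarks on Theorem~\ref{thm:main}}
\begin{enumerate}
\item The radius $\rho_2$ is a second-order energy shift. Such shifts are familiar from homogenisation with large random potentials; see \cite{ZB}.
\item For arbitrary independent symmetric $\omega_j$, we may condition on the variables up to sign. The theorem then holds with $\|(\omega_jv_j)\|_{\ell^{2q}}$ in place of $\|v\|_{\ell^{2q}}$.
\item We do not know whether the logarithms at $q=d/2$ and $q=\infty$ are necessary. Theorem~\ref{thm:lower} concerns the radii only; we do not claim that the exceptional set is optimal.
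\end{enumerate}

\section{Tools from probability theory}

We write $\|\cdot\|$ for the operator norm and the $L^2$ norm, $\|\cdot\|_p$ for the Schatten norm of order $p$, and $\E_pX=(\E|X|^p)^{1/p}$. Functions are identified with multiplication operators, and $e_j=\one_{E_j}$. Operators act on $L^2(M)$ or on $L^2(M;\C^2)$.

Let $w_j\ge0$ and $\ell\ge1$. For $i=(j,l)$ with $1\le l\le\ell$, put $e_i=e_j$ and let $V_i$ be a scalar or matrix-valued function with $|V_i|\le\ell^{-1/2}w_je_j$. If the $\omega_i$ are independent signs, we call $V=\sum_i\omega_iV_i$ a \emph{Bernoulli potential with amplitudes $w_j$}. Adjoints and partial sums of $V$ are of the same kind. No constant will depend on $\ell$, whose only purpose is to approximate Gaussians.

\subsection{The noncommutative Khintchine inequality}
For $2\le p<\infty$ one has, with an absolute constant $C$ (see \cite{LP} and \cite[Section~9.8]{Pi}),
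\[
\E_p\Big\|\sum_i\omega_iX_i\Big\|_p\le C\sqrt p\,\Big(\Big\|\sum_iX_i^*X_i\Big\|_{p/2}^{1/2}+\Big\|\sum_iX_iX_i^*\Big\|_{p/2}^{1/2}\Big).
\]
The same is true for standard Gaussians, and hence so is the next lemma.

\begin{lemma}\label{lem:nck}
Let $W=\sum_jw_je_j$. For a bounded operator $A$, define the function $\Xi_A=\max_j\|e_jA\|e_j$. Then, for deterministic $A$ and $B$,
\[
\E_p\|A^*VB\|_p\lesssim\sqrt p\,\big(\|W\Xi_AB\|_p+\|W\Xi_BA\|_p\big).
\]
\end{lemma}

\begin{proof}
For $X_i=A^*V_iB$ we have $X_i^*X_i\le\ell^{-1}w_j^2\|e_jA\|^2B^*e_jB$. Hence $\sum_iX_i^*X_i\le B^*W^2\Xi_A^2B$. The other sum is symmetric.
\end{proof}

\subsection{Decoupling}
For bounded operators $R,R'$ define
\begin{gather*}
\Sigma(R)=\sum_iV_iRV_i,\qquad \cN_2(R)=VRV-\Sigma(R),\\
\cN_3(R,R')=VRVR'V-\Sigma(R)R'V-VR\,\Sigma(R').
\end{gather*}
We use the standard decoupling by a random partition. Colour the indices $i$ independently and uniformly with three colours, and let $V',V'',V'''$ be the corresponding partial sums. For a fixed colouring they are independent. Let $V^{[i]}$ denote $V$ with the sign $\omega_i$ reversed.

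\begin{lemma}\label{lem:decouple}
With $\E_{\rm col}$ the average over colourings, $\cN_2(R)=9\,\E_{\rm col}V'RV''$ and
\[
\cN_3(R,R')=27\,\E_{\rm col}V'RV''R'V'''+\sum_iV_iRV^{[i]}R'V_i .
\]
\end{lemma}

\begin{proof}
The averages reproduce the terms with pairwise distinct indices. In $\cN_3$, the coefficient of $V_iRV_{i'}R'V_{i''}$ vanishes if $i=i'\ne i''$ or $i\ne i'=i''$. It equals $\omega_{i'}$ if $i=i''\ne i'$, and $-\omega_i$ if all three indices agree.
\end{proof}

\subsection{Suprema over a parameter}

\begin{lemma}\label{lem:sup}
Let $Z(y)$, $y\in[0,1]^3$, be a $C^1$ family of random operators. Let $p\ge4$, let $T\ge1$ be an integer, and suppose that $\E_p(\|Z(y)\|+T^{-1}\|\nabla Z(y)\|)\le b$ for all $y$. Then $\mathbf P(\sup_y\|Z(y)\|>Cxb)\le T^3x^{-p}$ for $x>0$, where $C$ is absolute.
\end{lemma}

\begin{proof}
Divide the cube into $T^3$ equal cubes. On each one, the embedding $W^{1,4}\subset L^\infty$ and H\"older's inequality bound $\sup\|Z\|^p$ by $C^p$ times the mean of $(\|Z\|+T^{-1}\|\nabla Z\|)^p$. Now apply Markov's inequality and sum over the cubes.
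\end{proof}

\section{Multiscale operators}

This section contains the main argument. It proves an invertibility theorem for sums of operators that behave like dyadic pieces of a resolvent.

\subsection{Setting}\label{s:setting}
Fix $d/2<q<\infty$ and a dyadic number $\mu\ge1$. \emph{In this section, distances and Lebesgue norms refer to the metric $\mu^2g$}, and $P=\mu^{-1}\sqrt{-\Delta_g}$. We put $h=\mu/\lambda$ and assume $h\le4$. The sets $E_j$ have diameter $O(h)$. A \emph{scale} is an integer $n$ with $1\le2^n\le\mu$. For $0<t\le1$ and $|\nu|\le1$, define positive operators $S_n$ by
\[
S_n^2=\tilde S_n^2+t\langle P\rangle^{-2},\qquad \tilde S_n^2=\sum_\pm2^n\langle2^n(P\pm\nu)\rangle^{-2d},
\]
where $\langle x\rangle=(1+x^2)^{1/2}$.

\begin{definition}
An operator $R_n$ is \emph{of type $n$} if
\begin{enumerate}
\item $R_n=S_nD_nS_n$ with $\|D_n\|\lesssim1$;
\item its kernel vanishes at distance greater than $2^{n+1}$ from the diagonal;
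\item when $n\ge1$, its kernel is $O(2^{-n(d-1)/2})$.
\end{enumerate}
\end{definition}

This class is closed under adjoints. Let $V$ be a Bernoulli potential whose amplitudes do not all vanish, and set
\begin{equation}\label{eq:eps}
\alpha^2=h^d(1+tL(1/h)),\qquad \kappa=\Big(\frac12-\frac{q_c}{2q}\Big)_+,\qquad \eps=\alpha\mu^\kappa h^{\frac d{2q}}\|w\|_{\ell^{2q}}.
\end{equation}
The weight $\Theta=(\alpha/\eps)\sum_jw_je_j$ satisfies $\|\Theta\|_{L^{2q}}\lesssim\mu^{-\kappa}$. Fix $m$ with $d<m<\min\{2q,d+1\}$. The concentration of $\Theta$ within one wavelength is measured by
\[
\theta=\min\Big\{1,\ \sup_x\|\Theta\|_{L^m(B(x,1))}\Big\}.
\]

\begin{theorem}\label{thm:abstract}
Let $\nu:[0,1]^3\to[-1,1]$ be $C^1$ with $|\nabla\nu|\lesssim1$. For each scale $n$, let $R_n(y)$ be a deterministic $C^1$ family such that $R_n(y)$ and $2^{-n}\nabla R_n(y)$ are of type $n$ with $\nu=\nu(y)$, uniformly in $n$ and $y$. Put $R=\sum_nR_n$. There are $p_0,c_0>0$, independent of $\mu,h,t,V$, such that the following holds if $p\ge p_0$ and $\sqrt p\,\eps\le c_0$. Outside an event of probability $O(\e^{-p}\theta^{2q})$, the operator $1+R(y)V$ is injective for every $y$.
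\end{theorem}

\subsection{Deterministic estimates}
Let $\Pi_k=\one(\sqrt{-\Delta_g}\in[k,k+1))$. In the original metric,
\begin{equation}\label{eq:cluster}
\|F\Pi_k\bar F\|_r\lesssim(1+k)^{2\sigma(s)}\|F\|_{L^{2s}(M,g)}^2 .
\end{equation}
This holds with $r=\infty$ for all $1\le s\le\infty$ by Sogge \cite{So88}, and with $(s,r)=(1,1)$ and $(s,r)=(q_c,d+1)$ by Frank and Sabin \cite[Section~2]{FS}.

We return to the metric $\mu^2g$. Put $u_0=1/(2q)$, let $B_n(x)=B(x,C2^n)$ with $C$ a large constant, and define
\[
[F]_{n,u}=2^{n(\frac12-q_cu)}\|F\|_{L^{1/u}} .
\]

\begin{lemma}\label{lem:det}
Let $R_n$ be of type $n$, let $0<u,u'<1/d$, and let $p$ be large in terms of $u,u'$. Then, with constants that may depend on $u,u'$,
\begin{enumerate}
\item[(a)] $\|e_jS_n\|\lesssim\alpha$ and $\|e_jR_ne_{j'}\|\lesssim\alpha^22^{-n/2}$;
\item[(b)] $\|FS_n\|_p\lesssim2^{n(\frac12-q_cu)_+}\|F\|_{L^{1/u}}$;
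\item[(c)] $\|e_jR_nF\|_p\lesssim\alpha2^{n(\frac12-du)}\|F\|_{L^{1/u}(B_n(x))}$ for $x\in E_j$;
\item[(d)] $\|FR_nF'\|_p\lesssim[F]_{n,u}[F']_{n,u'}$ if $u,u'$ are sufficiently close to $u_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. After rescaling, the two Schatten bounds in \eqref{eq:cluster} hold with the factor $\mu^{-1}\langle k/\mu\rangle^{d-1}$. Since $2^n\le\mu$, the symbol $\tilde S_n(\tau)$ varies by a bounded factor on intervals of length $1/\mu$. Also $\int_0^\infty\tilde S_n(\tau)^2\langle\tau\rangle^{d-1}\rd\tau\lesssim1$. Summing over $k$ gives the first two of the bounds
\[
\|F\tilde S_n\|_2\lesssim\|F\|_{L^2},\quad \|F\tilde S_n\|_{2(d+1)}\lesssim\|F\|_{L^{d+1}},\quad \|F\tilde S_n\|\lesssim2^{n/2}\|F\|_{L^\infty},
\]
and the third is trivial. Hence $\|e_j\tilde S_n\|^2\lesssim h^d$, and interpolation gives (b) for $\tilde S_n$.

2. In the same way $\|F\one(P\le k)\|_{1/u}\lesssim k^{du}\|F\|_{L^{1/u}}$ for $k\ge1$ and $0\le u\le1/2$. Summing over dyadic $k$, we get $\|F\langle P\rangle^{-1}\|_{1/u}\lesssim\|F\|_{L^{1/u}}$ for $u<1/d$, and
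\[
\|e_j\langle P\rangle^{-1}\|^2\lesssim\sum_{k\ \rm dyadic}k^{-2}\min\{1,(hk)^d\}\lesssim h^dL(1/h).
\]
This proves (b) and the first part of (a).

3. In (c) we may replace $F$ by $F\one_{B_n(x)}$. For $n=0$, the remaining claims follow from $R_0=S_0D_0S_0$. For $n\ge1$, we obtain (c) and the second part of (a) by estimating the Hilbert--Schmidt norm with the kernel bound and H\"older's inequality.

4. Let $n\ge1$. By (b) and $\|S_n\|\lesssim2^{n/2}$, inequality (d) holds in operator norm at $(u,u')=(0,0)$, $(\frac1{d+1},0)$ and $(0,\frac1{d+1})$. By the kernel bound, it holds in Hilbert--Schmidt norm at $(\frac12,\frac12)$. The point $(u_0,u_0)$ is interior to the convex hull of these four points. Nearby points are thus convex combinations in which the last one has positive weight, and bilinear complex interpolation yields (d).
\end{proof}

Fix a small $\delta>0$, depending only on $d,q,m$, and put $\gamma=\delta/2$ and $\|U\|_*=\|U\|_{L^{1/\delta}}$. Only finitely many exponents $u$ occur below, and $p$ is assumed large enough for all of them. Constants are independent of $p$, since Schatten norms decrease in $p$.

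The numbers $c_n=[\Theta]_{n,u_0}$ are $O(1)$ by the choice of $\kappa$. For $|\eta|\le2\delta$, Lemma~\ref{lem:det}(b) and H\"older's inequality give
\begin{align}
[\Theta^{1+\eta}]_{n,(1+\eta)u_0}&=c_n^{1+\eta}2^{-n\eta/2},&\|\Theta^{1+\eta}S_n\|_p&\lesssim\max\{1,2^{-n\eta/2}\},\label{eq:power}\\
[\Theta U]_{n,u_0+\delta}&\lesssim2^{-n\delta}\|U\|_*,&\|\Theta US_n\|_p&\lesssim\|U\|_*.\label{eq:U}
\end{align}

The next lemma is a weighted off-diagonal resolvent estimate; compare \cite{FSc}. Its critical case is summed as in Keel and Tao \cite{KT}.

\begin{lemma}\label{lem:resolvent}
We have $\|\Theta^{1-\delta}R\,\Theta^{1+\delta}\|\lesssim1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:det}(d) and \eqref{eq:power}, the term $R_n$ contributes $O(c_n^2)$. If $q\ne q_c$, the sum of these over all scales is a geometric sum and is $O(1)$. If $q=q_c$, let $\chi_k=\one(2^{-k}\le\Theta<2^{1-k})$ for $k\in\Z$. For $\eta,\eta'\in\{\pm\delta\}$,
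\[
\|\chi_k\Theta^{1-\delta}R_n\Theta^{1+\delta}\chi_l\|\lesssim2^{k\eta+l\eta'}\|\Theta^{1-\delta+\eta}R_n\Theta^{1+\delta+\eta'}\|\lesssim2^{\eta(k-\frac n2)+\eta'(l-\frac n2)}.
\]
Choosing the best signs and summing over $n$ gives $O(2^{-\delta|k-l|/2})$. Schur's test completes the proof.
\end{proof}

The gain over scales comes from the following lemma, and ultimately from $q_c<d$.

\begin{lemma}\label{lem:Lambda}
There are functions $\Lambda_n\ge0$ with $\|\Lambda_n\|_*\lesssim(\theta2^{-n})^\gamma$ such that, for $x\in E_j$, $\eta\in\{0,\pm\delta\}$ and every scale $n'$,
\[
\alpha^{-1}\|e_jR_n\Theta^{1+\eta}\|_p+2^{-n/2}\|\Theta\one_{B_n(x)}S_{n'}\|_p\lesssim\Lambda_n(x).
\]
\end{lemma}

\begin{proof}
Let $A_n(x)=2^{-nd/m}\|\Theta\|_{L^m(B_n(x))}$. Covering $B_n(x)$ by $O(2^{nd})$ unit balls shows that $A_n\lesssim\theta$. By H\"older's inequality, $A_n(x)\lesssim2^{-ndu_0}\|\Theta\|_{L^{2q}(B_n(x))}$. With Fubini's theorem and $c_n\lesssim1$, this gives
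\[
\|A_n\|_{L^{2q}}\lesssim1,\qquad \|A_n\|_{L^\infty}\lesssim\min\big\{\theta,2^{-n(\frac12+\frac{d-1}{4q})}\big\}.
\]
Set $\Lambda_n=2^{n/2}A_n^{1-\delta}$. If $\delta$ is small, then
\[
\|\Lambda_n\|_*\lesssim2^{n/2}\|A_n\|_{L^\infty}^{1-(2q+1)\delta}\lesssim(\theta2^{-n})^\gamma .
\]
By Lemma~\ref{lem:det}(c) with $u=(1+\eta)/m$, the first term in the claim is $O(2^{n/2}A_n^{1+\eta})$. By Lemma~\ref{lem:det}(b) with $u=1/m$, the second is $O(2^{-n/2+nd/m}A_n)$. Both are $O(\Lambda_n)$, because $A_n\lesssim1$ and $m>d$.
\end{proof}

\subsection{Renormalised products}
We abbreviate $\Sigma_a=\Sigma(R_a)$, $\cN_2(a)=\cN_2(R_a)$, $\cN_3(a,b)=\cN_3(R_a,R_b)$ and $\eps_p=\sqrt p\,\eps$. The letters $\Phi,\Phi'$ stand for any of $\Theta^{1-\delta}$, $\Theta$, $\Theta^{1+\delta}$.

\begin{proposition}\label{prop:products}
Let $R_a,R_b$ be any deterministic operators of types $a,b$, and let $\eps_p\le1$. Then
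\begin{equation}\label{eq:first}
\E_p\|S_nVS_{n'}\|\lesssim\eps_p,\qquad \E_p\|S_nVR_a\Theta^{1+\delta}\|\lesssim\eps_p2^{-\gamma a}.
\end{equation}
Moreover, $\E_p\|Z\|\lesssim\eps_p(\theta2^{-a-b})^\gamma$ if $Z$ is one of
\begin{equation}\label{eq:four}
\Phi R_aVR_b\Phi',\qquad \Phi R_a\cN_2(b)S_n,\qquad S_n\cN_2(a)R_b\Phi,\qquad S_n\cN_3(a,b)S_{n'} .
\end{equation}
\end{proposition}

\begin{proof}
1. With $U_A=\Xi_A/\alpha$, Lemma~\ref{lem:nck} reads
\begin{equation}\label{eq:nck}
\E_p\|A^*VB\|_p\lesssim\eps_p\big(\|\Theta U_AB\|_p+\|\Theta U_BA\|_p\big).
\end{equation}
Since $U_{S_n}\lesssim1$ and $\|\Theta S_n\|_p\lesssim1$, the first bound in \eqref{eq:first} follows. Next let $A=R_b^*\bar F$ and let $u$ be close to $u_0$. By Lemma~\ref{lem:det}(c) and (d), both $\|U_A\|_{L^\infty}$ and $\|\Theta A\|_p$ are $O([F]_{b,u})$. Thus
\begin{equation}\label{eq:FRVS}
\E_p\|FR_bVS_n\|_p\lesssim\eps_p[F]_{b,u}.
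\end{equation}
The choice $F=\Theta^{1+\delta}$ gives the adjoint of the second bound in \eqref{eq:first}.

2. Call $Y$ an \emph{end} if $Y=\Phi$ or $Y=V'S_n$, where $V'$ is any Bernoulli potential with amplitudes $w_j$. We claim that for every end and every deterministic $U$,
\begin{equation}\label{eq:ends}
\E_p\|\Theta UR_bY\|_p\lesssim2^{-\gamma b}\|U\|_*,\qquad \E_p\|U_{R_bY}\|_*\lesssim(\theta2^{-b})^\gamma .
\end{equation}
For $Y=V'S_n$, the first bound follows from \eqref{eq:FRVS} and \eqref{eq:U}. For $Y=\Phi$, it follows from Lemma~\ref{lem:det}(d), \eqref{eq:power} and \eqref{eq:U}, which give the factor $2^{-b\delta}2^{b\delta/2}$.

For the second bound we show that
\begin{equation}\label{eq:rows}
\E_p\|e_jR_bY\|\lesssim\alpha\Lambda_b(x),\qquad x\in E_j .
\end{equation}
For $Y=\Phi$ this is contained in Lemma~\ref{lem:Lambda}. For $Y=V'S_n$, apply \eqref{eq:nck} with $A=R_b^*e_j$ and $B=S_n$. By Lemma~\ref{lem:det}(a) and the support of the kernel, $U_A\lesssim\alpha2^{-b/2}\one_{B_b(x)}$. The two resulting terms are those of Lemma~\ref{lem:Lambda}, so \eqref{eq:rows} holds. Bounded overlap now gives $\E_pU_{R_bY}(x)\lesssim\Lambda_b(x)$ for all $x$. Since $p\ge1/\delta$, Minkowski's inequality yields \eqref{eq:ends}.

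3. Let $Y,Y'$ be ends and let $V''$ be a Bernoulli potential with amplitudes $w_j$, all three independent. Condition on $Y,Y'$ and apply \eqref{eq:nck} with $A=R_a^*Y$ and $B=R_bY'$. The function $U_A$ is independent of $B$, so \eqref{eq:ends} gives
\[
\E_p\|\Theta U_AB\|_p\lesssim2^{-\gamma b}\,\E_p\|U_A\|_*\lesssim(\theta2^{-a-b})^\gamma .
\]
The other term is symmetric, and therefore
\[
\E_p\|Y^*R_aV''R_bY'\|_p\lesssim\eps_p(\theta2^{-a-b})^\gamma .
\]
By Lemma~\ref{lem:decouple}, this proves the claim for \eqref{eq:four}, apart from the contribution of $X=\sum_iV_iR_aV^{[i]}R_bV_i$ to $\cN_3(a,b)$.

4. Let $\xi_i=\alpha^{-2}\|e_iR_aV^{[i]}R_be_i\|$ and $U=\ell^{-1}\sum_i\xi_ie_i$. The potential $V^{[i]}$ has the same law as $V$. Hence \eqref{eq:nck}, Lemma~\ref{lem:det}(a) and Lemma~\ref{lem:Lambda} give
\[
\E_p\xi_i\lesssim\eps_p\big(2^{-a/2}\Lambda_b(x)+2^{-b/2}\Lambda_a(x)\big),\qquad x\in E_j,\ i=(j,l).
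\]
As in Step 2, it follows that $\E_p\|U\|_*\lesssim\eps_p(\theta2^{-a-b})^\gamma$. By Cauchy--Schwarz,
\[
|\langle f,Xf'\rangle|\le\alpha^2\sum_i\ell^{-1}w_j^2\xi_i\|e_jf\|\|e_jf'\|\le\eps^2\|\Theta f\|\|\Theta Uf'\|.
\]
Thus $\|S_nXS_{n'}\|\lesssim\|U\|_*$ by \eqref{eq:power} and \eqref{eq:U}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:abstract}}
1. \emph{Union bound.} For any expression involving scales, let $\mathsf s$ be the sum of these scales and put $\cL=(2^{\mathsf s}/\theta)^{\gamma/64}$. Differentiation in $y$ replaces $R_a$ by $2^a$ times an operator of type $a$, and it multiplies $S_n$ by a function of $P$ of size $O(2^n)$. So Lemma~\ref{lem:sup} applies, with $T=2^{\mathsf s}$ and $x=\e\cL$, to each operator in Proposition~\ref{prop:products}. For $p_0$ large, the exceptional probabilities add up to
\[
\sum2^{3\mathsf s}\e^{-p}(\theta2^{-\mathsf s})^{\gamma p/64}\lesssim\e^{-p}\theta^{2q},
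\]
the sum being over tuples of at most four scales. Outside these events, the bounds of Proposition~\ref{prop:products} hold for the operator norms themselves, for all $y$, with an extra factor $\cL$. We fix such a realisation and a value of $y$. The rest of the proof is deterministic.

2. \emph{Resumming the self-energy.} By Lemma~\ref{lem:det}(a) and Cauchy--Schwarz, we have $|\langle f,\Sigma_nf'\rangle|\lesssim\eps^22^{-n/2}\|\Theta^{1+\eta}f\|\|\Theta^{1-\eta}f'\|$ for $\eta\in\{0,\delta\}$. Hence
\begin{equation}\label{eq:Sigma}
\Sigma_n=\Theta J_n\Theta,\quad \Sigma:=\Sigma(R)=\Theta^{1+\delta}J\Theta^{1-\delta},\quad \|J_n\|\lesssim\eps^22^{-n/2},\quad\|J\|\lesssim\eps^2 .
\end{equation}
By Lemma~\ref{lem:resolvent}, the operator $\Gamma=J(1-\Theta^{1-\delta}R\,\Theta^{1+\delta}J)^{-1}$ exists and has norm at most one if $c_0$ is small.

Suppose that $f=-RVf$. Then $f=RVRVf=R\Sigma f+R\cN_2(R)f$. Multiplying by $\Theta^{1-\delta}$ and solving for $\Theta^{1-\delta}f$, we obtain
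\[
\Sigma f=\Theta^{1+\delta}\Gamma\Theta^{1-\delta}R\cN_2(R)f .
\]
Also $\cN_3(R,R)f=Vf+\Sigma f-VR\Sigma f$. Therefore $Vf=\cN f$ and $f=-R\cN f$, where
\[
\cN=\cN_3(R,R)+(VR-1)\Theta^{1+\delta}\Gamma\Theta^{1-\delta}R\cN_2(R).
\]
To conclude that $f=0$, it suffices to show that $\|(R\cN)^kR\|\to0$ as $k\to\infty$.

Expand every $R$ outside $\Gamma$ into scales. This gives $\cN=\sum_\ba\cN_\ba$, with terms of three kinds:
\[
\cN_3(a,b),\qquad -\Theta^{1+\delta}\Gamma\Theta^{1-\delta}R_a\cN_2(b),\qquad VR_{a'}\Theta^{1+\delta}\Gamma\Theta^{1-\delta}R_a\cN_2(b).
\]
Let $|\ba|$ be the sum of the scales in $\cN_\ba$. By Step 1 and \eqref{eq:power},
\begin{equation}\label{eq:single}
\|S_n\cN_\ba S_{n'}\|\lesssim\eps_p(\theta2^{-|\ba|})^\gamma\cL^2 .
\end{equation}

3. \emph{Gain between two terms.} We claim that
\begin{equation}\label{eq:double}
\|S_{n'}\cN_\ba R_n\cN_\bb S_{n''}\|\lesssim2^{\gamma(|\ba|-n)}\cL^4 .
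\end{equation}
We use the identity $\cN_3(a,b)=VR_a\cN_2(b)-\Sigma_aR_bV$, the factorisation $R_a=S_aD_aS_a$, and \eqref{eq:Sigma}. They show that $S_{n'}\cN_\ba$ is a sum of at most two products $ZX$ with
\[
X\in\{S_a\cN_2(b),\ \Theta R_bV\},\qquad\|Z\|\lesssim2^{\gamma|\ba|}\cL .
\]
Here the factor $2^{\gamma|\ba|}$ accounts for $\|\Theta^{1-\delta}S_a\|$ in the terms of the second and third kinds. Likewise, $\cN_\bb S_{n''}$ is a sum of at most two products $YZ'$ with
\[
Y\in\{\Phi,\ VS_{b'}\},\qquad\|Z'\|\lesssim\cL^2,
\]
where $b'$ is the leftmost scale of $\bb$. It remains to check that $\|XR_nY\|\lesssim2^{-\gamma n}\cL$. If $Y=\Phi$, then $XR_nY$ is among the operators \eqref{eq:four}. If $Y=VS_{b'}$, we write
\begin{align*}
S_a\cN_2(b)R_nVS_{b'}&=S_a\cN_3(b,n)S_{b'}+(S_aVS_b)D_b(S_b\Theta)J_n(\Theta S_{b'}),\\
\Theta R_bVR_nVS_{b'}&=\Theta R_b\cN_2(n)S_{b'}+(\Theta S_b)D_b(S_b\Theta)J_n(\Theta S_{b'}).
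\end{align*}
The first terms are among \eqref{eq:four}, and the second terms are $O(2^{-n/2}\cL)$. This proves \eqref{eq:double}.

4. \emph{Long products.} Consider $\mathcal P=R_{n_0}\cN_{\ba_1}R_{n_1}\cdots\cN_{\ba_k}R_{n_k}$. We bound it in three ways: by applying \eqref{eq:single} to every $\cN_{\ba_i}$, by applying \eqref{eq:double} to the pairs $(\cN_{\ba_i},\cN_{\ba_{i+1}})$ with $i$ odd, and by doing the same with $i$ even. There are finitely many scales, so the factors at the two ends of $\mathcal P$ cost a constant $C'$ independent of $k$. Up to this constant, in each bound the powers of $\cL$ contribute at most $\prod_i(2^{n_i+|\ba_i|}/\theta)^{\gamma/8}$. Each factor $2^{\gamma(|\ba_i|-n_i)}$ with $1\le i<k$ occurs in exactly one of the last two bounds. The geometric mean of the three bounds with weights $\frac12,\frac14,\frac14$ therefore gives
\[
\|\mathcal P\|\le C'\prod_{i=1}^kC\eps_p^{1/2}2^{-\gamma(n_i+|\ba_i|)/8}.
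\]
Summing over all indices, we get $\|(R\cN)^kR\|\le C''(C\eps_p^{1/2})^k$, where $C\lesssim1$ and $C''$ does not depend on $k$. This tends to zero if $c_0$ is small. \qed

\section{Compact manifolds}

We now split the resolvent into a short-time part, to which Theorem~\ref{thm:abstract} applies, and a remainder dominated by a smoothed spectral projector. Multiplying $g$ by a constant, we may assume that $T_0=1$ in Lemma~\ref{lem:kernel}.

\subsection{Splitting the resolvent}
We keep the units of Section~\ref{s:setting}. Let $\frac12\le|\zeta|\le1$, $\operatorname{Im}\zeta\ge0$ and $\nu=\operatorname{Re}\zeta$. Fix an even $\chi\in C_c^\infty((-2,2))$ equal to one on $[-1,1]$, and define
\[
Q=\frac{\I t}\zeta\int_0^\infty\chi(s/\mu)\e^{\I\zeta s}\cos(sP)\rd s .
\]
Two integrations by parts give $(P^2-\zeta^2)Q=t(1-r(P))$, where
\[
r(\tau)=\frac\I\zeta\int_1^2\big(\mu^{-1}\chi''(s)+2\I\zeta\chi'(s)\big)\e^{\I\mu\zeta s}\cos(\mu\tau s)\rd s .
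\]
Thus $|r(\tau)|\le\sum_\pm\varphi(\mu(\tau\pm\nu))$ for a fixed rapidly decreasing $\varphi\ge0$ that is even and nonincreasing on $[0,\infty)$. Convolving with a suitable even, nonnegative, band-limited Schwartz function, we replace $\varphi$ by an even Schwartz majorant with $\operatorname{supp}\hat\varphi\subset[-1,1]$. Put
\[
G=\mu\sum_\pm\varphi(\mu(P\pm\nu))=\frac1\pi\int_\R\hat\varphi(s/\mu)\e^{\I\nu s}\cos(sP)\rd s .
\]
If $z=\mu^2\zeta^2$ and $d(z)\ge t\mu$, then $\dist(\zeta^2,\spec P^2)\ge t/\mu$. Consequently
\begin{equation}\label{eq:split}
t(P^2-\zeta^2)^{-1}=Q+G^{1/2}DG^{1/2}\quad\text{with }\|D\|\le1 .
\end{equation}
For $0\le\beta\le1$, let $V_0=t^{-1}\mu^{-2}V_{\omega,\lambda}$ and
\[
R(y)=\begin{pmatrix}Q&-\beta G\\-\beta G&Q^*\end{pmatrix},\qquad V=\begin{pmatrix}V_0&0\\0&\overline{V_0}\end{pmatrix}.
\]
Here $y=(|\zeta|,\arg\zeta,\beta)$ ranges over a box, which we identify with $[0,1]^3$.

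\begin{lemma}\label{lem:type}
The family $R(y)$ satisfies the hypotheses of Theorem~\ref{thm:abstract}.
\end{lemma}

\begin{proof}
Write $\chi(s/\mu)$ as the sum of $\chi(s)$ and the functions $\chi(2^{-n}s)-\chi(2^{1-n}s)$ over the scales $n\ge1$. This decomposes $Q$. It also decomposes $G$, since $\chi=1$ on $\operatorname{supp}\hat\varphi$. The support condition follows from finite speed of propagation.

For $n=0$, integration by parts shows that the symbols of the pieces are $O(t\langle\tau\rangle^{-2})$ for $Q$ and $O(\langle\tau\rangle^{-2d})$ for $G$. The same is true of their $y$-derivatives.

For $n\ge1$, each entry of $R_n$ and of $2^{-n}\nabla R_n$ is a sum of at most two integrals $\int b(2^{-n}s)\e^{\pm\I\nu s}\cos(sP)\rd s$, with $b$ in a bounded subset of $C_c^\infty([\frac12,2])$. Their symbols are $O(\tilde S_n(\tau)^2)$. Apply Lemma~\ref{lem:kernel} with $T=2^n/\mu$ and $\xi=\pm\mu\nu$. The changes of time and volume contribute a factor $\mu^{1-d}$, so the kernels are $O(2^{-n(d-1)/2})$.
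\end{proof}

\begin{lemma}\label{lem:doubling}
If $1+R(y)V$ is injective for all $y$, then $H_{\omega,\lambda}$ has no eigenvalue with $\mu/2\le|z|^{1/2}\le\mu$ and $d(z)\ge t\mu$.
\end{lemma}

\begin{proof}
Let $z=\mu^2\zeta^2$ be such an eigenvalue, with eigenfunction $f$. Since $Q$ is compact, the case $\beta=0$ shows that $1+QV_0$ and $1+Q^*\overline{V_0}$ are invertible. Consider the compact operator
\[
\mathcal T=G^{1/2}V_0(1+QV_0)^{-1}G^{1/2},\qquad\mathcal T^*=G^{1/2}\overline{V_0}(1+Q^*\overline{V_0})^{-1}G^{1/2}.
\]
By \eqref{eq:split}, we have $(1+QV_0)f=-G^{1/2}D\phi$ with $\phi=G^{1/2}V_0f$. Hence $\phi\ne0$ and $\phi=-\mathcal TD\phi$, so that $\|\mathcal T\|\ge1$. Take $\beta=1/\|\mathcal T\|$ and unit vectors $\phi_1,\phi_2$ with $\beta\mathcal T\phi_1=\phi_2$ and $\beta\mathcal T^*\phi_2=\phi_1$. The functions $f_1=(1+QV_0)^{-1}G^{1/2}\phi_1$ and $f_2=(1+Q^*\overline{V_0})^{-1}G^{1/2}\phi_2$ are nonzero and satisfy
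\[
(1+QV_0)f_1=\beta G\overline{V_0}f_2,\qquad(1+Q^*\overline{V_0})f_2=\beta GV_0f_1 .
\]
Thus $(f_1,f_2)$ lies in the kernel of $1+R(y)V$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{s:proof}
We may assume $v\ne0$. We replace $\omega_j$ by $\ell^{-1/2}\sum_{l\le\ell}\omega_{(j,l)}$, with independent signs $\omega_{(j,l)}$, and prove \eqref{eq:main} in the larger range $|z|<4\lambda^2$, uniformly in $\ell$. The Bernoulli case is $\ell=1$. By continuity of the eigenvalues, the vectors $(\omega_j)$ for which the bound fails in this range form an open set. The Gaussian case then follows from the central limit theorem and the portmanteau theorem. The inclusion in discs follows from \eqref{eq:main}, because $d(z)=|z-\lambda_k^2|\le\mu_z$ implies $\lambda_k\le\mu_z\approx1+\lambda_k$.

\medskip\noindent\textbf{Case 1:} $d/2<q<\infty$.

Let $p=C_1K^2$ and, for dyadic $1\le\mu\le4\lambda$, let $t=C_2\varrho_K(\mu)/\mu$. We choose first $C_1$ and then $C_2$ large. Note that $\varrho_K(\mu)\approx\varrho_K(\mu_z)$ when $\mu_z\approx\mu$. If $t>1$, then \eqref{eq:main} is trivial for such $z$, so assume $t\le1$.

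The amplitudes of $V$ are $w_j=t^{-1}\mu^{-2}|v_j|$. Since $\sigma(q)=\frac d{2q}-\frac12+\kappa$, formula \eqref{eq:eps} becomes
\[
\eps^2=\big(1+tL(\lambda/\mu)\big)\frac{\rho_1(\mu)^2}{(t\mu)^2}=\frac{\rho_1(\mu)^2}{(t\mu)^2}+\frac{\rho_2(\mu)}{t\mu}\le\frac2{C_2K^2}.
\]
Hence $\sqrt p\,\eps\le c_0$. By Theorem~\ref{thm:abstract} and Lemmas~\ref{lem:type} and~\ref{lem:doubling}, every eigenvalue with $\mu/2\le|z|^{1/2}\le\mu$ satisfies $d(z)<C_2\varrho_K(\mu)$, outside an event of probability $O(\e^{-p}\theta_\mu^{2q})$. Here $\theta_\mu$ is the value of $\theta$ at frequency $\mu$.

To sum these probabilities, let $W_0=\lambda^{d/(2q)}\|v\|_{\ell^{2q}}^{-1}\sum_j|v_j|e_j$. Then $\|W_0\|_{L^{2q}(M,g)}\lesssim1$ and $\Theta\le\mu^{-d/(2q)}W_0$. Let $\Psi(s)$ be the mean over $(0,s)$ of the decreasing rearrangement of $W_0^m$ on $(M,g)$. Balls of radius $1/\mu$ have volume $O(\mu^{-d})$, so $\theta_\mu^m\lesssim\mu^{-dm/(2q)}\Psi(\mu^{-d})$. Since $\Psi$ is nonincreasing and $2q/m>1$, Hardy's inequality gives
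\[
\sum_{\mu\ \rm dyadic}\theta_\mu^{2q}\lesssim\sum_{\mu\ \rm dyadic}\mu^{-d}\Psi(\mu^{-d})^{2q/m}\lesssim\int_0^\infty\Psi(s)^{2q/m}\rd s\lesssim1 .
\]

For $|z|\le1$ take $\mu=1$ and $\nu=0$. If $d(z)\ge t$, then $t|P^2-z|^{-1}\lesssim S_0^2$. An eigenvalue at such a $z$ forces $\|S_0V_0S_0\|\gtrsim1$ by the Birman--Schwinger principle. By \eqref{eq:first} and Markov's inequality, this has probability at most $\e^{-p}$ if $C_2$ is large. The total exceptional probability is thus $O(\e^{-p})$, which is at most $\exp(-K^2)$.

\medskip\noindent\textbf{Case 2:} $q=d/2$ or $q=\infty$.

We work in the original metric, with $W=\sum_j|v_j|e_j$. For an integer $1\le\mu\le2\lambda+1$, let $\varrho=C_2\varrho_{K(\log\lambda)^{3/2}}(\mu)$. As before, we may assume $\varrho\le\mu$. If $\mu-1\le|z|^{1/2}\le\mu$ and $d(z)\ge\varrho$, then
\[
|-\Delta_g-z|^{-1}\lesssim S^2:=\varrho^{-1}\sum_{|k-\mu|\le3}\Pi_k+\sum_{k\ge0}\frac{\Pi_k}{\langle k-\mu\rangle(k+\mu)} .
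\]
We apply \eqref{eq:cluster} to the terms with $k\le8\lambda$. The remaining part of $S^2$ has norm $O(\lambda^{-2})$. Since $\sigma(q)\le\frac12$ and $\lambda^{d/q-2}\lesssim\mu^{2\sigma(q)-1}$, we obtain
\begin{align}
\|e_jS\|^2&\lesssim\lambda^{-d}\mu^{d-1}\big(\varrho^{-1}+\mu^{-1}\log(1+\mu)+\mu^{-1}L(\lambda/\mu)\big),\label{eq:ejS}\\
\|WS\|^2&\lesssim\lambda^{-d/q}\|v\|_{\ell^{2q}}^2\,\mu^{2\sigma(q)}\varrho^{-1}\log\lambda .\notag
\end{align}
Moreover, $\|WS\|_{2d}^2\le\|W\|_{L^\infty}^2\|S\|_{2d}^2\lesssim\|v\|_{\ell^{2q}}^2\mu/\varrho$, which exceeds the last bound by at most a power of $\lambda$. By interpolation, the last bound therefore also holds for $\|WS\|_p^2$ with $p=C_1K^2\log\lambda$. Lemma~\ref{lem:nck} gives
\[
\E_p\|SV_{\omega,\lambda}S\|\lesssim\sqrt p\,\log\lambda\,\Big(\frac{\rho_1(\mu)^2}{\varrho^2}+\frac{\rho_2(\mu)}\varrho\Big)^{1/2}\lesssim(C_1/C_2)^{1/2}.
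\]
The Birman--Schwinger principle, Markov's inequality and a union bound over the $O(\lambda)$ values of $\mu$ finish the proof. \qed

\subsection{Proof of Corollary~\ref{cor:euclid}}
First let $v$ have finite support. Place the potential on $\R^d/\lambda\Z^d$ for a large integer $\lambda$, and rescale to the unit torus. The coefficients become $\lambda^2v_j$, and an eigenvalue $z$ becomes $\lambda^2z$. For $z$ in a compact subset of $\{|z|<1\}\setminus[0,\infty)$ and $\lambda$ large, we have $d(\lambda^2z)\ge\mu_{\lambda^2z}\approx\lambda|z|^{1/2}$. Then \eqref{eq:linear} is the asserted inequality.

The periodic Green function is a sum of translates of the Euclidean one, which decays exponentially for $z\notin[0,\infty)$. Hence the Birman--Schwinger operators converge in norm as $\lambda\to\infty$, locally uniformly in such $z$. By the operator-valued Rouch\'e theorem, every Euclidean eigenvalue off $[0,\infty)$ is a limit of eigenvalues on the tori. A strict violation of the bound on $\R^d$ thus gives a violation on all large tori, and Fatou's lemma bounds its probability by $\exp(-K^2)$.

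For general $v\in\ell^{2q}$ we have $\omega_jv_j\to0$ almost surely, so the truncated potentials converge uniformly. The same limiting argument applies. \qed

\section{Lower bounds on the sphere}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $E=k(k+d-1)$ and let $\Pi$ be the projection onto its eigenspace. All other eigenvalues are at distance at least $\mu/2$ from $E$. Write $V=V_{\omega,\lambda}$, $\rho_i=\rho_i(\mu)$, $\rho=\rho_1+\rho_2$, $L=L(\lambda/\mu)$ and
\[
S=|-\Delta_g-E|^{-1/2}(1-\Pi),\quad X=\Pi V\Pi,\quad B=SV\Pi,\quad\Pi_-=\one(-\Delta_g<E).
\]
The constant $c$ is chosen last, and the implicit constants do not depend on it.

1. \emph{The potential.} If $q\le q_c$, let $f$ be the $L^2$-normalised zonal harmonic of degree $k$, and let $A$ be the ball of radius $c'/\mu$ about its pole. If $q>q_c$, let $f$ be the normalised multiple of $(x_1+\I x_2)^k$, and let $A$ be the $c'\mu^{-1/2}$-neighbourhood of the great circle $x_1^2+x_2^2=1$. Here $c'$ is a small constant. Then $|f|\approx\|f\|_{L^\infty}$ on $A$, and $\|f\|_{L^\infty}^2$ is comparable to $\mu^{d-1}$ and to $\mu^{(d-1)/2}$, respectively. In both cases
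\[
\|f\|_{L^\infty}^2|A|^{1-1/s}\approx\mu^{2\sigma(s)}\qquad\text{for }s=q\text{ and for }s=q_c .
\]
Let $\{x_j\}$ be a maximal $3/\lambda$-separated subset of $A$; it has $\approx\lambda^d|A|$ points. Choose smooth $0\le\psi_j\le1$, supported in $E_j=B(x_j,1/\lambda)$ and equal to one on $B(x_j,1/(2\lambda))$. When the $v_j$ are equal,
\begin{equation}\label{eq:rho1}
\rho_1^2\approx\mu^{d-1}\sum_jv_j^2\lambda^{-2d}|f(x_j)|^2,
\end{equation}
whether $\rho_1$ is computed with the exponent $q$ or with $q_c$.

2. \emph{Lower bounds.} By Bernstein's inequality and $\mu\le c\lambda$, both $f$ and the normalised zonal harmonic $Z_j$ with pole $x_j$ have relative oscillation $O(c)$ on $E_j$. Hence
\[
\E\|Xf\|^2=\sum_jv_j^2\|\Pi\psi_jf\|^2\ge\sum_jv_j^2|\langle Z_j,\psi_jf\rangle|^2\gtrsim\rho_1^2 .
\]
Conversely $\E\|Xf\|^2\lesssim\rho_1^2$, since $\|\Pi\|_{L^1\to L^2}^2\lesssim\mu^{d-1}$.

There are functions $\phi_j$, equal to one on $E_j$, with $\|\nabla\phi_j\|^2+\mu^2\|\phi_j\|^2\lesssim\mu^{2-d}/L$. For $d\ge3$ take a bump at scale $1/\lambda$. For $d=2$ take the logarithmic cutoff between the radii $1/\lambda$ and $1/\mu$. Testing $\psi_jf$ against $\phi_j$ and using \eqref{eq:rho1}, we find $\E\|(\mu^2-\Delta_g)^{-1/2}Vf\|^2\gtrsim\rho_2$. Now $(\mu^2-\Delta_g)^{-1}\le S^2+\mu^{-2}\Pi$ and $\mu^{-2}\rho_1^2\le\rho_2/L$. Since $L$ is large when $c$ is small, it follows that $\E\|Bf\|^2\gtrsim\rho_2$.

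Both $Xf$ and $Bf$ are Bernoulli or Gaussian sums in a Hilbert space. By the Kahane--Khintchine and Paley--Zygmund inequalities,
\begin{equation}\label{eq:PZ}
\max\{\|X\|,\|B\|^2\}\gtrsim\rho
\end{equation}
with probability at least an absolute constant $c_1$.

3. \emph{Upper bounds.} Let $\ell_\mu=\log(1+\mu)$, $p=2(d+1)$, $W=\sum_jv_je_j$ and $a_0=\lambda^{-d}\mu^{d-1}$. Summing \eqref{eq:cluster} as for \eqref{eq:ejS}, we get
\[
\|e_j\Pi\|^2\lesssim a_0,\qquad\|e_jS\Pi_-\|^2\lesssim a_0\ell_\mu/\mu,\qquad\|e_jS\|^2\lesssim a_0(\ell_\mu+L)/\mu .
\]
The case $s=q_c$ of \eqref{eq:cluster}, in which $2\sigma(q_c)<1$, gives $a_0\|W\Pi\|_p^2\lesssim\rho_1^2$ and $a_0\|WS\|_p^2\lesssim\rho_1^2\ell_\mu/\mu$. Apply Lemma~\ref{lem:nck} and Markov's inequality, and recall that $\rho\ell_\mu/\mu\le c$ by \eqref{eq:range}. With probability at least $1-c_1/2$ we obtain
\begin{equation}\label{eq:upper}
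\|X\|+\|B\|^2\lesssim\rho,\qquad\|\Pi_-B\|^2\lesssim c\rho,\qquad\|SVS\|^2\lesssim c .
\end{equation}

The event on which \eqref{eq:PZ} and \eqref{eq:upper} hold is invariant under $\omega\mapsto-\omega$. This map changes the sign of $X$ and preserves $B^*B$. For one of the two signs, the least eigenvalue of $\pm X-\frac34B^*B$ is at most $-\max\{\|X\|,\frac34\|B\|^2\}$. So, with probability at least $c_1/4$, the bounds \eqref{eq:upper} hold and $X-\frac34B^*B$ has an eigenvalue below $-c_2\rho$, where $c_2\gtrsim1$.

4. \emph{The eigenvalue.} On the range of $1-\Pi$, put $J=1-2\Pi_-$ and $D_z=SVS-(z-E)S^2$. For $z\in I=[E-\mu/20,E]$ and $c$ small, we have $\|D_z\|\le\frac15$, and hence $\|(J+D_z)^{-1}-J\|\le\frac14$. By the Schur complement formula, $z\in I$ is an eigenvalue of $H_{\omega,\lambda}$ as soon as $z-E$ is an eigenvalue of the self-adjoint operator
\[
F(z)=X-B^*(J+D_z)^{-1}B
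\]
on the range of $\Pi$. We have $F(z)\le X-\frac34B^*B+2B^*\Pi_-B$ and $\|F(z)\|\lesssim\rho\lesssim c\mu$. For small $c$, the least eigenvalue of $F(z)$ is thus a continuous function on $I$ with values in $[-\mu/20,-c_2\rho/2]$. By the intermediate value theorem, it equals $z-E$ for some $z\in I$. For this $z$ we have $d(z)=E-z\ge c_2\rho/2$.
\end{proof}

\appendix

\section{A short-time kernel bound}

The following estimate is standard; compare \cite[Section~2]{BSSY}. We include a proof because we need it uniformly in the frequency.

\begin{lemma}\label{lem:kernel}
There is $T_0>0$ such that, for $0<T\le T_0$, $\xi\in\R$ and $b$ in a bounded subset of $C_c^\infty([\frac12,2])$, the kernel of $\int b(s/T)\e^{\I\xi s}\cos(s\sqrt{-\Delta_g})\rd s$ is $O(T^{1-d}\langle T\xi\rangle^{(d-1)/2})$.
\end{lemma}

\begin{proof}
For $0<s\le2T_0$ with $T_0$ small, the Hadamard parametrix \cite[Chapters~2 and~3]{So14} expresses the kernel of $\cos(s\sqrt{-\Delta_g})$ as a bounded function plus a finite sum of terms
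\[
a_k(x,y)\,s\,\chi_+^{k-\frac{d+1}2}\big(s^2-d_g(x,y)^2\big),\qquad k\ge0 .
\]
Here $a_k$ is smooth and $\chi_+^a(x)=x_+^a/\Gamma(a+1)$. The bounded function contributes $O(T)$. With $r=d_g(x,y)/T$ and $a=k-\frac{d+1}2$, the $k$-th term contributes
\[
a_k(x,y)\,T^{2k+1-d}\int s\,b(s)(s+r)^a\chi_+^a(s-r)\e^{\I T\xi s}\rd s .
\]
This vanishes for $r>2$. For $0\le r\le2$, the functions $s\,b(s)(s+r)^a$ form a bounded subset of $C_c^\infty([\frac12,2])$. The Fourier transform of $\chi_+^a$ is homogeneous of degree $-a-1\le\frac{d-1}2$, so the integral is $O(\langle T\xi\rangle^{(d-1)/2})$.
\end{proof}

\end{document}
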